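# Measure data for the fractional porous medium equation: a short proof by projection onto a cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Grillo, Muratori and Punzo proved existence and uniqueness for $\rho u_t+(-\Delta)^su^m=0$ with a finite positive measure as initial datum. Their uniqueness proof uses Pierre's duality method. We replace it by one monotonicity formula: the $\dot H^s$-distance from the difference of the potentials of two solutions to the cone of nonpositive functions does not increase. The resulting comparison principle also gives the smoothing effect, and it reduces existence to a monotone limit of Hilbert-space gradient flows. Two hypotheses of the original theorem turn out to be unnecessary.

## 1. Introduction

Let $0<s<1$, $d>2s$ and $m>1$. We study

$$\rho\,u_t+(-\Delta)^s u^m=0\quad\text{in }\mathbb R^d\times(0,\infty),\qquad \rho u|_{t=0}=\mu ,$$

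where $\mu$ is a finite positive Radon measure. The weight $\rho$ is measurable and, for some $c,C>0$ and $0\le\gamma<2s$,

$$c\,(1+|x|)^{-\gamma}\le\rho(x)\le C\,|x|^{-\gamma}\quad\text{a.e.}\tag{1}$$

Let $H=\dot H^s(\mathbb R^d)$ be the completion of $C_c^\infty$ for the inner product

$$\langle v,w\rangle=\int(-\Delta)^{s/2}v\,(-\Delta)^{s/2}w=\frac{C_{d,s}}2\iint\frac{(v(x)-v(y))(w(x)-w(y))}{|x-y|^{d+2s}}\,dx\,dy .$$

We write $\|\cdot\|$ for its norm and $\|\cdot\|_r$ for the unweighted $L^r$ norm. The Riesz potential is $G\mu=(-\Delta)^{-s}\mu=k_{d,s}|x|^{2s-d}*\mu$. Inequalities between functions of $x$ hold almost everywhere.

**Definition.** A *solution* is a function $u\ge0$ such that

$$\rho u\in L^\infty((0,\infty);L^1),\qquad u^m\in L^2_{\rm loc}((0,\infty);H),$$

and

$$\int_0^\infty\!\!\int\rho u\,\varphi_t\,dx\,dt=\int_0^\infty\langle u^m,\varphi\rangle\,dt\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^d\times(0,\infty)).\tag{2}$$

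It has *initial trace* $\mu$ if $\operatorname{ess\,lim}_{t\downarrow0}\int\phi\,\rho u(t)=\int\phi\,d\mu$ for every bounded continuous $\phi$.

**Theorem.** *Assume (1).*

**(a)** *Every solution has a unique initial trace, which is a finite positive measure.*

**(b)** *If solutions $u,v$ have traces $\mu,\tilde\mu$ with $G\mu\le G\tilde\mu$, then $G(\rho u(t))\le G(\rho v(t))$ for a.e. $t>0$. In particular, solutions with the same trace coincide.*

**(c)** *Every finite positive measure $\mu$ is the trace of a solution $u$ with the following properties. Put $M=\mu(\mathbb R^d)$ and*

$$\alpha=\frac{d-\gamma}{(m-1)(d-\gamma)+2s-\gamma},\qquad \beta=\frac{2s-\gamma}{(m-1)(d-\gamma)+2s-\gamma}.$$

*There is $K=K(m,\gamma,s,d,C)$ such that, for all $t>0$ and $t_2>t_1>0$,*

$$\int\rho u(t)=M,\qquad \|u(t)\|_\infty\le K\,t^{-\alpha}M^\beta,\tag{3}$$

$$\int_{t_1}^{t_2}\|u^m\|^2\,dt+\frac1{m+1}\int\rho u^{m+1}(t_2)=\frac1{m+1}\int\rho u^{m+1}(t_1),\tag{4}$$

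$$\int_{t_1}^{\infty}\!\!\int\rho\,\big|\partial_t u^{\frac{m+1}2}\big|^2\,dx\,dt\le\frac{m+1}{4m\,t_1}\int\rho u^{m+1}(t_1/2).\tag{5}$$

### Previous results

For $s=1$ and $\rho=1$, uniqueness with measure data is due to Pierre [P]. For $s<1$ and $\rho=1$, integrable data were treated by de Pablo, Quirós, Rodríguez and Vázquez [PQRV]. Vázquez [V] then proved existence for finite measures and uniqueness for a Dirac mass.

Grillo, Muratori and Punzo [GMP, Theorems 3.2–3.4] proved (a), (c) and uniqueness. Their weights are comparable to $|x|^{-\gamma_0}$ in the unit ball and to $|x|^{-\gamma}$ outside it, with $0\le\gamma_0\le\gamma<2s$ and $\gamma\le d-2s$. These weights satisfy (1). For uniqueness they also assume that $u$ is bounded on $\mathbb R^d\times(\tau,\infty)$ for every $\tau>0$.

(The arXiv text of [GMP, Definition 3.1] prints the energy condition with $u$ in place of $u^m$. The weak formulation and the existence proof there concern $u^m$, and we read the definition accordingly. Our uniqueness result also covers the literal reading, because $u\in H\cap L^\infty$ implies $u^m\in H$.)

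The uniqueness proof in [GMP] solves a backward linear equation with coefficient $(u^m-v^m)/(u-v)$. It needs:

- self-adjointness and $L^p$ semigroup theory for $\rho^{-1}(-\Delta)^s$;
- two successive approximations of the coefficient, followed by Mazur's lemma;
- convergence of potentials at every point.

The existence proof uses an earlier existence theorem for regular weights, strong solutions, a Stroock–Varopoulos inequality, Moser iteration and space-time compactness.

More recently, Ruiz-Cases [R] treated fractional fast diffusion by an argument that also recovers uniqueness for $m>1$ and $\rho=1$. It still uses the linearized coefficient, together with capacities and the Banach–Saks theorem. For $s=1$, a full Widder theory under (1) is given in [GMPS]. Monotonicity methods give well-posedness for $L^{m+1}$ data and general Dirichlet forms [C]. I know of no earlier proof of the uniqueness theorem of [GMP] that avoids the dual equation.

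### What is new

The main contribution is the proof of (b) in Section 3. It consists of a projection lemma and the computation of one derivative, with no dual equation and no approximation. Section 4 uses (b) to shorten the proof of (c) as well. The restriction $\gamma\le d-2s$ and the boundedness assumption are not needed.

Several ingredients are borrowed. Comparing time-shifted potentials is Pierre's idea. Lemma 2 is a Lewy–Stampacchia inequality [LS], known for nonlocal operators [SV]; we prove it in the manner of Gustafsson [Gu]. The gradient-flow formulation goes back to Brezis [B1]. The smoothing argument applies the Bénilan–Crandall scaling trick [BC] to potentials and then uses the Green-function method of Bonforte and Vázquez [BV].

### Standard facts used

Put $p=\frac{2d}{d-2s}$ and let $q=\frac{2d}{d+2s}$ be its conjugate exponent. We use the following linear facts; see [L, DPV], and [BG] for (F4).

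**(F1)** $H\subset L^p$ continuously. The map $G:L^q\to H$ is bounded, and $\langle Gf,w\rangle=\int fw$ for $f\in L^q$ and $w\in H$.

**(F2)** Let $T:\mathbb R\to\mathbb R$ be nondecreasing and $1$-Lipschitz, with $T(0)=0$. For $w\in H$ we have $T(w)\in H$ and, by the double-integral formula, $\|T(w)\|^2\le\langle w,T(w)\rangle\le\|w\|^2$.

**(F3)** $G$ maps finite measures injectively into $L^1_{\rm loc}$. For $\phi\in C_c^\infty$ we have $G\phi\in C_0$ and $|(-\Delta)^s\phi|\le C_\phi(1+|x|)^{-d-2s}$.

**(F4)** The kernel $P_t$ of $e^{-t(-\Delta)^s}$ is a probability density with $P_t\le C_t(1+|x|)^{-d-2s}$, and $G\mu=\int_0^\infty P_t*\mu\,dt$.

For existence only, we also use the abstract theorem on gradient flows of convex functions, stated in Section 4. No result about porous medium equations is assumed.

## 2. Potentials and initial traces

For $r\in[p,\infty]$ and any measurable $f$,

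$$\|\rho f\|_q\le C'\big(\|\rho f\|_1+\|f\|_r\big).\tag{6}$$

On the unit ball $B_1$ this follows from Hölder's inequality, since $\rho\in L^{d/(2s)}(B_1)$ and $\frac1q=\frac1p+\frac{2s}d$. Outside $B_1$ the weight is bounded, and we interpolate between $L^1$ and $L^r$.

Let $u$ be a solution and put $U(t)=G(\rho u(t))$. By (F1) and (6) with $r=mp$, we have $\rho u\in L^2_{\rm loc}((0,\infty);L^q)$. Hence $U\in L^2_{\rm loc}((0,\infty);H)$. Taking $\varphi=\theta(t)\phi(x)$ in (2) gives

$$\int\theta'\langle U,\phi\rangle\,dt=\int\theta\,\langle u^m,\phi\rangle\,dt .$$

Since $C_c^\infty$ is dense in $H$, this says that

$$U'=-u^m\quad\text{in }H.\tag{7}$$

From now on $U$ denotes the locally absolutely continuous representative, which we call the *potential* of $u$. It is nonnegative and nonincreasing in $t$. Let $U_0$ be its monotone limit as $t\downarrow0$.

Call $t$ a *good time* for $u$ if $\rho u(t)\in L^q$, $U(t)=G(\rho u(t))$ and $\|\rho u(t)\|_1\le\|\rho u\|_{L^\infty(L^1)}$. Almost every time is good.

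**Lemma 1.** *Every solution has a unique initial trace $\mu$, and $U_0=G\mu$.*

*Proof.* Every sequence of good times tending to $0$ has a subsequence $t_n$ along which $\rho u(t_n)$ converges, against $C_0$, to a finite positive measure $\mu$. For $0\le\phi\in C_c^\infty$,

$$\int U_0\,\phi=\lim_n\int\rho u(t_n)\,G\phi=\int G\phi\,d\mu=\int\phi\,G\mu .$$

Thus $U_0=G\mu$. By (F3), $\mu$ does not depend on the sequence.

As in [GMP], a dilation shows that no mass is lost. Fix a nonzero $0\le\phi\in C_c^\infty$ and a good time $t$. Integrating $U(t)\le G\mu$ against $R^{-2s}\phi(x/R)$ gives

$$\int(G\phi)(x/R)\,\rho u(t)\,dx\le\int(G\phi)(x/R)\,d\mu .$$

Let $R\to\infty$ and divide by $G\phi(0)>0$ to get $\int\rho u(t)\le\mu(\mathbb R^d)$. By lower semicontinuity, the masses therefore converge to $\mu(\mathbb R^d)$. This upgrades convergence against $C_0$ to convergence against all bounded continuous functions. ∎

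This proves (a).

## 3. Comparison and uniqueness

Define

$$\mathcal K=\{w\in H:w\le0\},\qquad \delta(g)=\operatorname{dist}_H(g,\mathcal K)^2 .$$

If $g\le\tilde g$, then $\delta(g)\le\delta(\tilde g)$, because translation by $g-\tilde g$ maps $\mathcal K$ into itself.

**Lemma 2.** *Let $f\in L^q$ and $g=Gf$. The projection of $g$ onto $\mathcal K$ is $g-G\nu$ for a function $\nu$ with $0\le\nu\le f_+$. Moreover,*

$$\delta(g)\le\int g_+f_+ .\tag{8}$$

*Proof.* The set $\{\nu:0\le\nu\le f_+\}$ is convex and weakly compact in $L^q$. Choose $\nu$ in it minimizing $\|g-G\nu\|$, and put $w=g-G\nu$. By minimality and (F1),

$$\int w\,(\nu'-\nu)\le0\qquad\text{whenever }0\le\nu'\le f_+ .$$

For $\nu'=f_+\mathbf 1_{\{w>0\}}$ the integrand is nonnegative, so it vanishes. Thus $\nu=f_+$ on $\{w>0\}$ and $\nu=0$ on $\{w<0\}$. By (F2),

$$\|w_+\|^2\le\langle w,w_+\rangle=\int(f-\nu)\,w_+=\int(f-f_+)\,w_+\le0 .$$

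So $w\in\mathcal K$ and $\nu w=0$. For every $k\in\mathcal K$ we now have $\langle g-w,k-w\rangle=\int\nu k\le0$, which means that $w$ is the projection of $g$. Finally,

$$\delta(g)=\langle G\nu,g-w\rangle=\int\nu g\le\int f_+g_+ .\qquad∎$$

**Proof of (b).** Let $U,V$ be the potentials of $u,v$. By Lemma 1, $U_0\le V_0$. Fix a good time $h$ for $u$ and set

$$g(t)=U(t+h)-V(t),\qquad D(t)=\delta(g(t)).$$

Both $g$ and $D$ are locally absolutely continuous on $(0,\infty)$.

*The function $D$ is nonincreasing.* For a.e. $t$, both $g$ and $D$ are differentiable at $t$, and $g(t)=Gf$ with $f=\rho\,(u(t+h)-v(t))\in L^q$. Let $w=g(t)-G\nu$ be the projection given by Lemma 2. We have $D(\tau)\le\|g(\tau)-w\|^2$ for all $\tau$, with equality at $\tau=t$. The two sides therefore have the same derivative at $t$. By (7),

$$D'(t)=2\langle G\nu,g'(t)\rangle=-2\int\nu\,\big(u^m(t+h)-v^m(t)\big)\le0 .$$

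The last inequality holds because $0\le\nu\le f_+$, so $\nu$ vanishes wherever $u(t+h)\le v(t)$.

*The function $D$ tends to $0$ as $t\downarrow0$.* We have $g(t)\le U(h)-V(t)$. If $t$ is a good time for $v$, then (8) and $v\ge0$ give

$$D(t)\le\delta\big(U(h)-V(t)\big)\le\int\big(U(h)-V(t)\big)_+\,\rho u(h).$$

The integrand is at most $U(h)\,\rho u(h)\in L^1$. It tends to $0$ a.e. as $t\downarrow0$, because $V(t)\uparrow V_0\ge U_0\ge U(h)$. The claim follows by dominated convergence.

Hence $D\equiv0$, that is, $U(t+h)\le V(t)$. Letting $h\downarrow0$ gives

$$U(t)\le V(t)\qquad\text{for all }t>0.\tag{9}$$

If the traces are equal, then $U=V$ by symmetry, and so $u=v$ by (7). ∎

## 4. Existence and the estimates

We use the following classical result [B2, Theorems 3.1–3.2 and Chapter IV].

**Gradient-flow theorem.** *Let $\Phi$ be a proper, convex, lower semicontinuous function on a Hilbert space. Then*

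$$S(t)F=\lim_{n\to\infty}\big(I+\tfrac tn\partial\Phi\big)^{-n}F$$

*defines a strongly continuous semigroup of contractions on $\overline{\operatorname{dom}\Phi}$. Each curve $U(t)=S(t)F$ is locally Lipschitz on $(0,\infty)$. At every $t>0$ it has a right derivative $U'_+(t)\in-\partial\Phi(U(t))$. The function $\|U'_+(t)\|$ is nonincreasing, and*

$$\Phi(U(t_1))-\Phi(U(t_2))=\int_{t_1}^{t_2}\|U'\|^2\,dt\qquad(0<t_1<t_2).$$

### Step 1. Bounded data

On $H$ define

$$\Psi(w)=\frac m{m+1}\int\rho\,|w|^{\frac{m+1}m},\qquad \Phi(U)=\sup_{w\in H}\big(\langle U,w\rangle-\Psi(w)\big).$$

The function $\Psi$ is proper and convex, and it is lower semicontinuous by Fatou's lemma. So the theorem applies to its conjugate $\Phi$. Moreover, $w\in\partial\Phi(U)$ if and only if $U\in\partial\Psi(w)$, that is, if and only if $w$ attains the supremum. In that case, differentiating in the direction $\phi$ gives

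$$\langle U,\phi\rangle=\int\rho\,|w|^{1/m}\operatorname{sgn}(w)\,\phi\qquad\text{for all }\phi\in H\text{ with }\Psi(\phi)<\infty.\tag{10}$$

This includes every $\phi\in C_c^\infty$.

For $M,N\ge0$ let

$$\mathcal C_{M,N}=\Big\{G(\rho f):\ 0\le f\le N,\ \int\rho f\le M\Big\}.$$

The densities $\rho f$ that occur here form a convex subset of $L^q$. This subset is bounded by (6) and closed by Fatou's lemma, so it is weakly compact. Hence $\mathcal C_{M,N}$ is bounded and closed in $H$. By Young's inequality, $\Phi(G(\rho f))\le\frac1{m+1}\int\rho f^{m+1}$, so $\mathcal C_{M,N}\subset\operatorname{dom}\Phi$.

**Lemma 3.** *$S(t)$ maps $\mathcal C_{M,N}$ into itself.*

*Proof.* It suffices to prove this for the resolvents. Let $F=G(\rho f)\in\mathcal C_{M,N}$, $\tau>0$ and $U=(I+\tau\partial\Phi)^{-1}F$. Then $U=F-\tau w$ with $U\in\partial\Psi(w)$. So $w$ is the unique minimizer of

$$\frac\tau2\|w\|^2+\int\rho\Big(\frac m{m+1}|w|^{\frac{m+1}m}-fw\Big).$$

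For each $x$, the integrand is convex in $w$ and is smallest at $w=f(x)^m\in[0,N^m]$. By this and (F2), truncating $w$ to $[0,N^m]$ increases neither term. Therefore $w=u^m$ with $0\le u\le N$.

Take $\phi_k=\min(kw,1)$ in (10). By (F2),

$$\int\rho u\,\phi_k=\int\rho f\,\phi_k-\tau\langle w,\phi_k\rangle\le M .$$

Letting $k\to\infty$ gives $\int\rho u\le M$. Now (10) with $\phi\in C_c^\infty$ shows that $U=G(\rho u)\in\mathcal C_{M,N}$. ∎

Let $F\in\mathcal C_{M,N}$. By Lemma 3, we can write $U(t)=S(t)F=G(\rho u(t))$ with $0\le u(t)\le N$ and $\int\rho u(t)\le M$. By (10), any element of $\partial\Phi(U(t))$ equals $u^m(t)$. Hence, for every $t>0$,

$$U'_+(t)=-u^m(t),\qquad \Phi(U(t))=\langle U(t),u^m(t)\rangle-\Psi(u^m(t))=\frac1{m+1}\int\rho u^{m+1}(t).\tag{11}$$

Integrating $\frac d{dt}\langle U,\varphi\rangle$ in time gives (2). So $u$ is a solution with potential $U$, and $U_0=F$.

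### Step 2. Smoothing

Let $u$ be as in Step 1. For $\lambda>1$, the function $\lambda u(x,\lambda^{m-1}t)$ is a solution with initial potential $\lambda F\ge F$. By (9),

$$U(t)\le\lambda\,U(\lambda^{m-1}t).$$

Take the right derivative in $H$ at $\lambda=1$. By (11),

$$(m-1)\,t\,u^m(t)\le U(t)\qquad\text{for every }t>0.\tag{12}$$

Put $A=\|u(t)\|_\infty<\infty$; we may assume $A>0$. For every $x$ and every $R>0$,

$$\int_{|x-y|<R}|x-y|^{2s-d}|y|^{-\gamma}\,dy\le2\int_{|y|<R}|y|^{2s-d-\gamma}\,dy=C_{d,s,\gamma}\,R^{2s-\gamma},$$

as one sees by treating $|y|\ge|x-y|$ and $|y|<|x-y|$ separately. Split the integral defining $U(t)$ at $|x-y|=R$ and use (1). This gives

$$U(t)\le K_1\big(AR^{2s-\gamma}+MR^{2s-d}\big),\qquad K_1=K_1(d,s,\gamma,C).$$

Choose $R^{d-\gamma}=M/A$ and put $\kappa=\frac{d-2s}{d-\gamma}$. Then (12) yields

$$(m-1)\,t\,A^m\le2K_1A^{\kappa}M^{1-\kappa}.$$

Since $m-\kappa=1/\alpha$ and $(1-\kappa)\alpha=\beta$, we conclude that

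$$S(t)F\in\mathcal C_{M,N(t)},\qquad N(t):=K\,t^{-\alpha}M^\beta.\tag{13}$$

Here $K=K(m,\gamma,s,d,C)$ does not depend on $N$.

### Step 3. Measure data

Let $\mu$ have mass $M$, and put $f_n=\rho^{-1}\,P_{1/n}*(\mu|_{B_n})$. By (F4) and (1), each $f_n$ is bounded, $\int\rho f_n\le M$, and

$$F_n:=G(\rho f_n)=\int_{1/n}^\infty P_t*(\mu|_{B_n})\,dt\ \uparrow\ G\mu .$$

Write $U_n(t)=S(t)F_n=G(\rho u_n(t))$ and fix $t>0$. By (9), the sequence $U_n(t)$ is nondecreasing. By (13), it lies in $\mathcal C_{M,N(t)}$. It is therefore bounded in $L^p$, and converges in $L^p$ by monotonicity. The functions $\rho u_n(t)$ are bounded in $L^q$, so

$$\|U_n(t)-U_k(t)\|^2\le\|U_n(t)-U_k(t)\|_p\,\|\rho u_n(t)-\rho u_k(t)\|_q\longrightarrow0\qquad(n,k\to\infty).$$

Thus $U_n(t)$ converges in $H$ to some $U(t)=G(\rho u(t))\in\mathcal C_{M,N(t)}$.

Since $S(\tau)$ is continuous, $U(t+\tau)=S(\tau)U(t)$ for all $t,\tau>0$. So Step 1 applies from every positive starting time. Hence $u$ is a solution, it satisfies (11), and $\|u^m(t)\|$ is nonincreasing.

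We also have $U_n(t)\le U(t)\le G\mu$. Letting $t\downarrow0$ gives $F_n\le U_0\le G\mu$ for all $n$, so $U_0=G\mu$. By Lemma 1 and (F3), the trace of $u$ is $\mu$.

### Step 4. The estimates

The $L^\infty$ bound in (3) holds because $U(t)\in\mathcal C_{M,N(t)}$. By (11), identity (4) is the energy identity of the gradient-flow theorem.

*Conservation of mass.* Take $\xi\in C_c^\infty$ with $\xi(0)=1$, and put $\xi_R=\xi(\cdot/R)$ for $R\ge1$. By (F3) and (1),

$$|(-\Delta)^s\xi_R|\le C_\xi R^{-2s}(1+|x|/R)^{-\gamma}\le c^{-1}C_\xi\,R^{\gamma-2s}\rho .$$

Pairing (7) with $\xi_R$ therefore gives, for all $t_2>t_1>0$,

$$\Big|\int\rho\,\big(u(t_1)-u(t_2)\big)\,\xi_R\Big|\le c^{-1}C_\xi\,R^{\gamma-2s}\,(t_2-t_1)\,N(t_1)^{m-1}M .$$

Letting $R\to\infty$ shows that the mass is constant. It equals $M$ because the trace is $\mu$.

*The time derivative.* For $a,b\ge0$, the Cauchy–Schwarz inequality applied to $\int_b^a r^{(m-1)/2}\,dr$ gives

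$$\big(a^{\frac{m+1}2}-b^{\frac{m+1}2}\big)^2\le\frac{(m+1)^2}{4m}\,(a-b)(a^m-b^m).$$

By (7), for $h>0$ and a.e. $t$,

$$\int\rho\,\big(u(t+h)-u(t)\big)\big(u^m(t+h)-u^m(t)\big)=-\frac12\frac d{dt}\|U(t+h)-U(t)\|^2 .$$

Put $z=u^{(m+1)/2}$ and integrate in time. Since $\|U'_+\|=\|u^m\|$ is nonincreasing,

$$\int_{t_1}^\infty\!\!\int\rho\,\Big|\frac{z(t+h)-z(t)}h\Big|^2\le\frac{(m+1)^2}{8m}\,\frac{\|U(t_1+h)-U(t_1)\|^2}{h^2}\le\frac{(m+1)^2}{8m}\,\|u^m(t_1)\|^2 .$$

The same monotonicity and (4) give

$$\frac{t_1}2\,\|u^m(t_1)\|^2\le\int_{t_1/2}^{t_1}\|u^m\|^2\,dt\le\frac1{m+1}\int\rho u^{m+1}(t_1/2).$$

So the difference quotients of $z$ satisfy the bound (5), uniformly in $h$. Letting $h\downarrow0$ and using weak compactness in $L^2(\rho\,dx\,dt)$ proves (5). This completes the proof of (c) and of the Theorem. ∎
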